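\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\e}{\varepsilon}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\bT}{\bar T}
\newcommand{\CX}{\mathcal{X}}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[A short proof of growth in groups of Lie type]
{A short proof of growth in finite simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the product theorem of Pyber--Szab\'o and
  Breuillard--Green--Tao: a generating set $A$ of a finite simple
  group $L$ of Lie type satisfies $A^3=L$ or $|A^3|>|A|^{1+\e}$, with
  $\e>0$ depending only on the rank.
  \par
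  The proof needs neither escape from subvarieties nor dimensional
  estimates of Larsen--Pink type. Both are replaced by one counting
  argument about linear subspaces of matrices. Twisted and untwisted
  groups are treated together.
\end{abstract}

\maketitle

\section{Introduction}

For a connected finite graph $X$, write $\diam(X)$ for the least
integer $D$ such that any two vertices are joined by a path of length
at most $D$. Connected finite graphs form an expander family if there
is a $c>0$ such that, in each of them, a set $Y$ of at most half of the
vertices always has at least $c|Y|$ neighbours outside $Y$.

Our graphs come from groups. When $S$ generates a finite group $L$,
joining each $x\in L$ to the elements of $Sx$ produces the Cayley graph
$\Gamma(L,S)$. For simple groups these graphs are expected to have very
small diameter \cite{BS}.

\begin{conj}[Babai]
  There are absolute constants $C$ and $c$ such that all Cayley graphs
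  of a non-abelian finite simple group $L$ have diameter at most
  $C(\log|L|)^c$.
\end{conj}

Helfgott obtained such a bound for $PSL(2,p)$ in \cite{He1} and for
$PSL(3,p)$ in \cite{He2}. The groups $PSL(2,q)$ were handled by Dinai
\cite{Di} and Varj\'u \cite{Va}. In 2010 Pyber and Szab\'o
\cite{PS1,PS2} and, independently, Breuillard, Green and Tao \cite{BGT}
settled the case of bounded rank.

\begin{thm}\label{diameter}
  If $S$ generates a finite simple group $L$ of Lie type of rank $r$,
  then
  $$
  \diam\big(\Gamma(L,S)\big)\le 3\big(\log_2|L|\big)^{c(r)}
  $$
  for a constant $c(r)$ depending on $r$ alone.
\end{thm}

The purpose of this note is to give a much simpler proof of the growth
theorem behind this result.

\section{Results on growth}

Helfgott's approach is to show that a generating set becomes much
larger when it is cubed, until it is nearly the whole group. Very large
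sets are dealt with by quasirandomness, an idea of Gowers \cite{Gow}.
We quote two of its consequences, from \cite[Section 2]{BNP} and
\cite{NP} respectively.

\begin{thm}[Gowers; Babai, Nikolov, Pyber]\label{quasirandom}
  Let $m$ be the least degree of a non-trivial irreducible complex
  representation of a finite group $L$, and let $X,Y\subseteq L$ be
  non-empty.
  \begin{enumerate}[a)]
  \item We have
    $\displaystyle\frac1{|XY|}\le\frac1{|L|}+\frac{|L|}{m|X||Y|}$.
  \item If $|X|>|L|/m^{1/3}$, then $X^3=L$.
  \end{enumerate}
\end{thm}

We shall prove the product theorem in the following form, which is
\cite[Theorem 2]{PS2}. The set $A$ is not assumed to be symmetric.

\begin{thm}\label{product}
  For every $r$ there is an $\e>0$ with the following property. If $A$
  generates a finite simple group $L$ of Lie type of rank $r$, then
  $$
  A^3=L\qquad\text{or}\qquad |A^3|>|A|^{1+\e}.
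  $$
\end{thm}

Theorem~\ref{diameter} follows in the usual way. Put $A=S\cup\{1\}$ and
let $j\ge1$ be minimal with $A^{3^j}=L$. Then
$|L|\ge|A^{3^{j-1}}|\ge2^{(1+\e)^{j-1}}$, so the diameter is at most
$3^j\le3(\log_2|L|)^{\log3/\log(1+\e)}$.

The proofs in \cite{PS1,PS2,BGT} have two parts. The first shows that a
non-growing set $A$ has at most about $|A|^{\dim V/\dim G}$ elements on
a subvariety $V$ of the ambient algebraic group $G$. Estimates of this
kind go back to Larsen and Pink \cite{LP}, Helfgott \cite{He1,He2} and
Hrushovski \cite{Hr}. Their proofs involve escape from subvarieties
\cite{EMO} and control of the dimensions and degrees of images and
fibres. Bajpai, Dona and Helfgott \cite{BDH1,BDH2} have made these
estimates much more efficient, and in \cite{BDH1} they need them only
for special varieties. The second part is a short ``pivot'' argument
with maximal tori. It needs the exact exponents, since it plays off a
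lower bound for a torus against an upper bound for the kernel of a
root.

We keep the pivot argument and dispense with the first part. Three
observations make this possible.
\begin{enumerate}[i)]
\item A non-growing set has a power-saving bound on every linear
  subspace not containing $L$. This has a direct proof by double
  counting (Theorem~\ref{subspace}).
\item Any power saving is enough to compare a torus with the kernel of
  a root. Indeed, if the kernel held too many elements, then
  conjugating a translate of them would give too many elements with one
  and the same eigenvalue $\lambda\ne1$
  (Proposition~\ref{dichotomy}).
\item Exact exponents are not needed at the end either. The least
  degree $m$ is at least a constant times the order of a maximal torus,
  so Theorem~\ref{quasirandom} a) completes the argument.
\end{enumerate}
In particular we never estimate the dimension or degree of a
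subvariety, and we do not need to know that $L$ is in any sense Zariski
dense in $G$. Besides Theorem~\ref{quasirandom} we quote only Ruzsa's
inequalities, the Landazuri--Seitz bound and textbook facts about
maximal tori.

Several ideas are borrowed. Covered tori, and the invariance of this
notion under conjugation, come from \cite{PS1,BGT}, which build on
Helfgott's pivoting. Comparing the elements of a torus with their
conjugates goes back to \cite{He1,He2}. Lowering the dimension by
intersecting with a translate is the mechanism of \cite{EMO}, and
Theorem~\ref{subspace} may be viewed as a weak Larsen--Pink inequality.
In a similar spirit, Schildkraut \cite{Sch} avoids the general
estimates when finding large commuting subsets of approximate linear
groups. What is new here, as far as we know, is the short proof of i)
and the fact that, through ii) and iii), it suffices for the whole
theorem. The price is a very small $\e$: we make no claim to improve
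the bounds of \cite{BDH1,BDH2}. Nor do we consider the extensions to
non-simple groups given in \cite{PS1,PS2}.

\section{A corollary on expanders}

Following the work of Bourgain and Gamburd \cite{BG} and of Bourgain,
Gamburd and Sarnak \cite{BGS}, Varj\'u \cite{Va} reduced the statement
below to growth in $SL(d,p)$ for primes $p$. It is therefore a known
consequence of the product theorem, recorded in \cite{PS1}.

\begin{cor}
  Let a finite symmetric set $S\subset SL(d,\BZ)$ generate a Zariski
  dense subgroup of $SL(d)$. There is an integer $\ell_0\ge1$ such that
  the graphs $\Gamma\big(SL(d,\BZ/\ell\BZ),\,S\bmod\ell\big)$, with
  $\ell$ square-free and prime to $\ell_0$, form an expander family.
\end{cor}

The input required is that a generating set $A$ of $SL(d,p)$ with
$|A|<|SL(d,p)|^{1-\theta}$ satisfies $|A^3|\ge c|A|^{1+\e'}$, where
$c,\e'>0$ depend only on $d$ and $\theta>0$. For $p\ge5$,
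Theorem~\ref{product} applied to the image of $A$ in $PSL(d,p)$ gives
$$
|A^3|\ge\min\big\{|SL(d,p)|/d,\ (|A|/d)^{1+\e}\big\},
$$
which is enough.

\section{Methods}

This section contains the complete proof of Theorem~\ref{product}. We
begin with a statement about arbitrary finite simple linear groups.

\begin{thm}\label{subspace}
  Let $V$ be a finite-dimensional vector space and $L\le GL(V)$ a
  finite simple group generated by $A$. Let $U$ be a $d$-dimensional
  linear subspace of $\End(V)$ which does not contain $L$. Then every
  non-empty set $X\subseteq L\cap U$ satisfies
  $$
  |X|\le\big(2|XAX^{-1}|\big)^{1-2^{-d}}.
  $$
\end{thm}

\begin{proof}
  We use induction on $d$. We may assume that $|X|\ge2$, and so
  $d\ge1$. We first find an $s\in A$ such that
  \begin{equation}\label{one}
    gU=Us\quad\text{for at most one }g\in L.
  \end{equation}
  If some $Us$ with $s\in A$ is not a left translate of $U$ by an
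  element of $L$, we take that $s$. Otherwise, since every element of
  $L$ is a product of elements of $A$, every right translate $Uy$,
  $y\in L$, is a left translate. Let $H=\{h\in L:Uh=U\}$ be the right
  stabiliser of $U$. The right stabiliser of $gU$ is $H$ and that of
  $Uy$ is $y^{-1}Hy$, so $H$ is normal in $L$. It is not $L$, since
  then $U$ would contain $XL=L$. Hence $H=1$ and $U$ has $|L|$ distinct
  right translates. It therefore has $|L|$ distinct left translates,
  and \eqref{one} holds for every $s\in A$.

  For $g\in L$ put $X_g=X\cap gXs^{-1}$. A pair $(x,y)\in X\times X$
  satisfies $x=gys^{-1}$ for exactly one $g$, namely $g=xsy^{-1}$. Thus
  $$
  |X|^2=\sum_{g\in XsX^{-1}}|X_g|,
  $$
  and the sum has at most $E=|XAX^{-1}|$ terms. By \eqref{one}, for all
  but at most one $g$ the subspace $U\cap gUs^{-1}$, which contains
  $X_g$, has dimension less than $d$. For these $g$ induction gives
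  $|X_g|\le(2E)^{1-2^{1-d}}$, because $X_g\subseteq X$. The remaining
  term is at most $|X|\le|X|^2/2$. Therefore
  $|X|^2\le(2E)^{2-2^{1-d}}$, as required.
\end{proof}

\begin{cor}\label{charpoly}
  Let $L\le GL(V)$ and $A$ be as above, $n=\dim V$ and
  $\delta=2^{-4^n}$. Let $f(x)$ be a linear combination of the $n+1$
  coefficients of the characteristic polynomial of $x$. If $f$ vanishes
  on a set $X\subseteq L$, but not on all of $L$, then
  $$
  |X|\le\big(2|XAX^{-1}|\big)^{1-\delta}.
  $$
\end{cor}

\begin{proof}
  Up to sign, the coefficients are the traces of $x$ on the exterior
  powers $\bigwedge^iV$, $0\le i\le n$. So $f$ is given by a linear
  functional on the $4^n$-dimensional space $\End(\bigwedge V)$. Apply
  Theorem~\ref{subspace} to its kernel.
\end{proof}

We now turn to groups of Lie type. Write $L=[G^\sigma,G^\sigma]$, where
$G$ is a simple algebraic group of adjoint type over
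$\overline{\mathbb F}_p$ and $G^\sigma$ is the group of fixed points of
a Steinberg endomorphism $\sigma$. We let $r$ be the rank of $G$. It is
at most twice the twisted rank, so the choice of convention does not
affect Theorem~\ref{product}. From now on, implied constants and the
meaning of ``large'' depend only on $r$.

Let $n=\dim G$, let $w$ be the order of the Weyl group, and let
$\delta=2^{-4^n}$. There are $n-r$ roots, and $n$ and $w$ are bounded in
terms of $r$. We regard $G$ as a group of $n\times n$ matrices by means
of the adjoint representation. An element $t$ of a maximal torus $\bT$
then has the eigenvalue $1$, taken $r$ times, together with the
eigenvalues $\alpha(t)$, where $\alpha$ runs over the roots of $\bT$.
Call $x\in G$ \emph{regular} if its eigenvalue $1$ has algebraic
multiplicity exactly $r$. Thus $t\in\bT$ is regular if and only if it
lies in the kernel of no root. We use the following standard facts.

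\begin{enumerate}[(F1)]
\item A regular element is semisimple and lies in exactly one maximal
  torus. Every maximal torus has index $w$ in its normaliser. See
  \cite[\S\S12--13]{Bo}.
\item There are $\sigma$-stable maximal tori. If $\bT$ is one, with
  character lattice $\CX$, then $\sigma$ acts on the Euclidean space
  $\CX\otimes\BR$ as $q$ times an isometry, where $q>1$ depends only on
  $\sigma$. (For the Suzuki and Ree groups the field has $q^2$
  elements.) The characters trivial on $\bT^\sigma$ are those in
  $(\sigma-1)\CX$. Moreover
  $$
  |\bT^\sigma|\le(q+1)^r,\qquad |L|\le(q+1)^n,\qquad
  |G^\sigma:L|\le r+1.
  $$
  See \cite[Chapters 2--3]{Ca} and \cite[\S\S22--25]{MT}.
\item The least degree $m$ of a non-trivial irreducible complex
  representation of $L$ satisfies $m\gg q^r$. This is read off from the
  table of Landazuri and Seitz \cite{LS}. Their bound has order $q^r$
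  for the linear and unitary groups and for the symplectic groups in
  odd characteristic, and at least this order in all other cases.
\item If $|A^3|\le K|A|$ and $S=A\cup A^{-1}\cup\{1\}$, then
  $|S^{17}|\le(2K)^{c}|A|$ for an absolute constant $c\ge1$. This holds
  in any group, by Ruzsa's triangle inequality. See
  \cite[Lemma 3.4]{Tao}.
\end{enumerate}

The next lemma is also well known, but its proof is short.

\begin{lem}\label{regular}
  If $q$ is large, then $L$ contains a regular element.
\end{lem}

\begin{proof}
  Take $\bT$ as in (F2). If a root $\alpha$ has order $j$ as a
  character of $\bT^\sigma$, then $j\alpha=(\sigma-1)\xi$ for some
  non-zero $\xi\in\CX$. Hence $j\|\alpha\|\ge(q-1)\|\xi\|$, and so
  $j\gg q$. The kernels of the roots thus contain $O(|\bT^\sigma|/q)$
  elements of $\bT^\sigma$ altogether, whereas $L$ contains at least
  $|\bT^\sigma|/(r+1)$.
\end{proof}

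Let $S$ be a symmetric generating set of $L$ with $1\in S$, and put
$$
\eta=3^nw\,\frac{\big(2|S^{17}|\big)^{1-\delta}}{|S|}.
$$
This number is small when $S$ is large and does not grow. Following
\cite{PS1}, we say that a set \emph{covers} a maximal torus if it
contains a regular element of that torus. The following dichotomy is
the heart of the proof.

\begin{prop}\label{dichotomy}
  Assume that $\eta\le1/(2n)$, and let $\bT$ be a maximal torus. Then
  one of the following holds.
  \begin{enumerate}[i)]
  \item $S^4$ does not cover $\bT$.
  \item $S^2$ contains at least $1/(2\eta)$ regular elements of $\bT$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $a\in S^4\cap\bT$ be regular and put $T=L\cap\bT$. Choose
  representatives $x_1,\dots,x_N\in S$ for the left cosets of $T$ which
  meet $S$, with $x_1T$ containing the most elements of $S$. The set
  $B=T\cap x_1^{-1}S$ satisfies
  $$
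  1\in B,\qquad B\subseteq B^{-1}B\subseteq S^2,\qquad |B|\ge|S|/N.
  $$
  We claim that for every root $\alpha$
  \begin{equation}\label{kernel}
    |B\cap\ker\alpha|\le\eta|B|.
  \end{equation}
  This implies ii). Indeed, the left side is at least $1$, so
  $|B|\ge1/\eta$, and at most $n\eta|B|\le|B|/2$ elements of $B$ fail
  to be regular.

  To prove \eqref{kernel}, we first translate a fixed proportion of
  $B\cap\ker\alpha$ into the regular elements. For each root $\beta$,
  multiplication by $\beta(a)\ne1$ splits the finite group $\beta(T)$
  into cycles of length at least $2$. So we can colour $\beta(T)$ with
  three colours in such a way that $z$ and $\beta(a)z$ never have the
  same colour. By the pigeonhole principle there is a set
  $D\subseteq B\cap\ker\alpha$ with $|D|\ge3^{-n}|B\cap\ker\alpha|$ such
  that $\beta(D)$ is monochromatic for every $\beta$. Fix $b\in D$ and
  put
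  $$
  R=ab^{-1}D\subseteq T\cap S^6.
  $$
  If $b'\in D$ and $\beta(ab^{-1}b')=1$, then
  $\beta(b)=\beta(a)\beta(b')$, which the colouring forbids. Hence all
  elements of $R$ are regular. Also $\alpha$ takes the constant value
  $\lambda=\alpha(a)\ne1$ on $R$.

  Now consider
  $$
  X=\big\{x_itx_i^{-1}:1\le i\le N,\ t\in R\big\}\subseteq S^8.
  $$
  If $x_itx_i^{-1}=x_jt'x_j^{-1}$ with $t,t'\in R$, then $x_i^{-1}x_j$
  normalises $\bT$ by (F1). As $|N_L(\bT):T|\le w$, this leaves at most
  $w$ choices of $(j,t')$ for given $(i,t)$. Thus $|X|\ge N|D|/w$.

  On the other hand, every element of $X$ has the eigenvalue $\lambda$.
  So $f(x)=\det(\lambda I-x)$ vanishes on $X$, although it does not
  vanish at the identity. Corollary~\ref{charpoly}, applied with the
  generating set $S$, gives $|X|\le(2|S^{17}|)^{1-\delta}$. Therefore
  $$
  |B\cap\ker\alpha|\le3^n|D|\le\frac{3^nw|X|}{N}
  \le\frac{\eta|S|}{N}\le\eta|B|.
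  $$
  This proves \eqref{kernel} and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
  Assume first that $|A|$ is large, so that $q$ is large by (F2). Put
  $\gamma=\delta/4$ and suppose that $|A^3|\le|A|^{1+\e}$, where
  $\e\le\gamma/(2c)$ with $c$ as in (F4). We must show that $A^3=L$.
  Let $S=A\cup A^{-1}\cup\{1\}$. By (F4) and the definition of $\eta$,
  \begin{equation}\label{small}
    |S^{17}|\le|A|^{1+\gamma}\qquad\text{and}\qquad
    \eta\ll|A|^{(1+\gamma)(1-\delta)-1}\le|A|^{-3\gamma}.
  \end{equation}
  In particular $\eta\le1/(2n)$, and hence
  $|S|>(2|S^3|)^{1-\delta}$.

  An element $x$ is regular exactly when the coefficient of $z^r$ in
  $\det\big((z+1)I-x\big)$ is non-zero. This coefficient is a function
  of the kind allowed in Corollary~\ref{charpoly}, and by
  Lemma~\ref{regular} it does not vanish on all of $L$. By the last
  inequality it cannot vanish on all of $S$. So $S$ contains a regular
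  element. The maximal torus $\bT$ containing this element is unique,
  and therefore $\sigma$-stable.

  If $S^2$ covers a maximal torus, then $S^4$ covers its conjugate by
  any element of $S$, and by Proposition~\ref{dichotomy} so does $S^2$.
  Since $S$ generates $L$, it follows that $S^2$ covers every
  $L$-conjugate of $\bT$. By (F1) and (F2) there are at least
  $|L|/\big(w(q+1)^r\big)$ such conjugates, and no two of them share a
  regular element. Proposition~\ref{dichotomy} and (F3) now give
  $$
  |S^2|\ge\frac{|L|}{2\eta w(q+1)^r}\gg\frac{|L|}{\eta m}.
  $$
  Apply Theorem~\ref{quasirandom} a) to $S^2$ and $S$. With
  \eqref{small} we obtain
  $$
  |A|^{-1-\gamma}\le\frac1{|S^3|}
  \le\frac1{|L|}+O\Big(\frac{\eta}{|S|}\Big)
  \le\frac1{|L|}+O\big(|A|^{-1-3\gamma}\big).
  $$
  As $|A|$ is large, this forces $|L|\le2|A|^{1+\gamma}$. Since
  $n\gamma<1/4$, we get
  $$
  |L|/|A|\le2|L|^\gamma\le2(q+1)^{1/4}<m^{1/3}
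  $$
  by (F2) and (F3). Hence $A^3=L$ by Theorem~\ref{quasirandom} b).

  It remains to treat sets with $|A|\le M$, where $M$ depends only on
  $r$. Decrease $\e$ so that $M^{1+\e}<M+1$. Then $|A^3|\le|A|^{1+\e}$
  implies $|A^2|=|A|$, so that $aA=A^2=Aa$ for all $a\in A$. The
  subgroup $\{h\in L:hA=A\}$ is then normalised by $A$ and contains
  $A^{-1}A$. It is non-trivial because $L$ is not cyclic. So it equals
  $L$, and $A=L$.
\end{proof}

\end{document}
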